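\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*),font=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\umf}{\mathcal M}
\newcommand{\fb}{\mathcal F}
\newcommand{\kf}{\mathcal K}
\newcommand{\pkf}{\mathcal K^*}
\newcommand{\MHP}{\mathcal S}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\acts}{\curvearrowright}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\Sam}{Sa}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\LO}{LO}

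\title{Minimal flows of kaleidoscopic groups with arbitrary local action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The kaleidoscopic construction turns a permutation group $\Gamma$ into a group $\kf(\Gamma)$ of homeomorphisms of a Wa\.zewski dendrite. For transitive $\Gamma$, Basso and Tsankov determined when the universal minimal flow (UMF) of $\kf(\Gamma)$ is metrizable and gave a sufficient condition for it to have a comeager orbit. We treat arbitrary $\Gamma$. The UMF of $\kf(\Gamma)$ is metrizable iff $\Gamma$ is oligomorphic and has a metrizable UMF, and it has a comeager orbit iff the UMF of every point stabilizer $\Gamma_c$ has one. We prove parallel results for the Furstenberg boundary. We also find the exact condition under which the UMF of $\kf(\Gamma)$ is a highly proximal extension of a natural bundle over the dendrite, built from the UMFs of the groups $\Gamma_c$. This condition can fail, and it can hold in the absence of a comeager orbit. The example for the latter is a Polish group whose UMF has countable $\pi$-weight and only meager orbits, which answers a question of Basso and Zucker.
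\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Dendrites are the locally connected metrizable continua that contain no circle. Among them, the \emph{Wa\.zewski dendrite} $W_n$, for $n=3,4,\ldots,\infty$, is singled out by two requirements: every arc contains branch points, and all branch points have order $n$. Its homeomorphism group is a closed permutation group of the countable set of branch points.

Duchesne, Monod, and Wesolek \cite{DMW} found a way to prescribe how a group of homeomorphisms permutes the branches at each branch point. Throughout, a \emph{permutation group} $\Gamma\acts M$ is a closed subgroup of $\Sym(M)$, where $M$ is a countable set with $n\ge3$ elements. Color the branches at each branch point of $W=W_n$ by $M$ in a generic way. The \emph{kaleidoscopic group} $\kf(\Gamma)$ consists of the homeomorphisms that change the colors at every branch point by an element of $\Gamma$. It is a simple Polish group, whatever $\Gamma$ is.

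We study the \emph{universal minimal flow} (UMF) $\umf(\kf(\Gamma))$ of this group. Since the work of Kechris, Pestov, and Todor\v{c}evi\'c \cite{KPT}, two levels of tameness have been identified for the UMF of a Polish group: it may be metrizable, in which case the group is called \emph{CAP}, or it may merely have a comeager orbit. In both cases it is the Samuel compactification $\Sam(G/H)$ of a homogeneous space with $H$ extremely amenable \cite{MNT,BMT,Z21}.

Kwiatkowska \cite{Kw} and Duchesne \cite{Du} showed that the full group $\Homeo(W)$ is CAP. The most general results on kaleidoscopic groups are due to Basso and Tsankov \cite{BT}, who assume that $\Gamma$ is transitive. Under that assumption, they characterize when $\kf(\Gamma)$ is CAP, and they show that $\umf(\kf(\Gamma))$ has a comeager orbit if $\umf(\Gamma_c)$ does, leaving the converse open. They also compute the Furstenberg boundary when $\Gamma_c$ is both amenable and CAP. We remove the transitivity assumption and turn all of these results into equivalences.

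\begin{theorem}[cf.\ Theorem~\ref{th:CAP}]\label{th:i1}
For every permutation group $\Gamma\acts M$, the following are equivalent:
\begin{enumerate}
\item $\umf(\Gamma)$ is metrizable and $\Gamma\acts M$ is oligomorphic;
\item $\umf(\kf(\Gamma))$ is metrizable.
\end{enumerate}
\end{theorem}

In particular, every kaleidoscopic group on a finitely branching dendrite is CAP. It was noted in \cite[Remark~8.8]{BT} that (ii) $\Rightarrow$ (i) does not need transitivity; the new implication is (i) $\Rightarrow$ (ii).

Fix a set $I\sub M$ of representatives of the $\Gamma$-orbits and an endpoint $\xi\in W$. Each branch point $x$ has a \emph{type} $\tau(x)\in I$, given by the orbit of the color of the branch at $x$ that contains $\xi$. To a family $\Delta=(\Delta_c)_{c\in I}$ of closed subgroups $\Delta_c\le\Gamma_c$, we associate a group $\pkf(\Delta)\le\kf(\Gamma)_\xi$ whose local action at points of type $c$ is $\Delta_c$. When there is one type, this is the root-kaleidoscopic group of \cite{BT}.

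\begin{theorem}[cf.\ Theorem~\ref{th:GPP}]\label{th:i2}
For every permutation group $\Gamma\acts M$, the flow $\umf(\kf(\Gamma))$ has a comeager orbit iff $\umf(\Gamma_c)$ has one for every $c\in M$. If $\umf(\Gamma_c)=\Sam(\Gamma_c/\Delta_c)$ for all $c\in I$, then
\[ \umf(\kf(\Gamma))=\Sam(\kf(\Gamma)/\pkf(\Delta)). \]
\end{theorem}

The ``only if'' part is new already for transitive $\Gamma$. It cannot be obtained by passing to open subgroups, because these need not inherit a comeager orbit in the UMF (Subsection~\ref{ss:open}).

One would like a formula for $\umf(\kf(\Gamma))$ with no hypothesis at all, and there is a natural candidate. Consider the flow $E$ whose points consist of a point $w\in W$ and, for every branch point $x$, a point of $\umf(\Gamma_a)$, where $a$ is the color of the branch at $x$ that contains $w$. (Section~\ref{s:flows} gives the convention for $x=w$.) The candidate is the universal highly proximal extension $\MHP_{\kf(\Gamma)}(E)$. We determine exactly when it is correct.

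\begin{theorem}[cf.\ Theorem~\ref{th:formula}]\label{th:i3}
For every permutation group $\Gamma\acts M$, the following are equivalent:
\begin{enumerate}
\item $\umf(\kf(\Gamma))\cong\MHP_{\kf(\Gamma)}(E)$;
\item for all $c_1,\ldots,c_k\in M$, not necessarily distinct, the factor map
\[ \umf(\Gamma_{c_1}\times\cdots\times\Gamma_{c_k})\to\umf(\Gamma_{c_1})\times\cdots\times\umf(\Gamma_{c_k}) \]
is highly proximal.
\end{enumerate}
\end{theorem}

Basso and Zucker \cite{BZ} proved that products satisfy (ii) when the UMFs of the factors have comeager orbits. We show that (ii) fails if some $\Gamma_c$ is isomorphic to $\Z$, so the formula is false in general. In that situation we have no closed formula: we only identify the generic fiber of $\umf(\kf(\Gamma))\to W$ as a minimal subflow of $\Sam(\prod_x\Gamma_{\tau(x)})$. On the other hand, the formula holds beyond the range of Theorem~\ref{th:i2}.

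\begin{theorem}[cf.\ Theorem~\ref{th:HL} and Corollary~\ref{c:HL}]\label{th:i4}
Let $D\sub2^\N$ be the ultrametric space of eventually zero sequences and let $\Gamma\le\Sym(D)$ be its isometry group. Then $\umf(\Gamma)$ is a highly proximal extension of a metrizable flow, and all of its orbits are meager. Moreover, $\umf(\kf(\Gamma))\cong\MHP_{\kf(\Gamma)}(E)$, and this flow has no comeager orbit.
\end{theorem}

It is asked in \cite[Section~7]{BZ} whether the UMF of a Polish group must have uncountable $\pi$-weight when it has no comeager orbit. Theorem~\ref{th:i4} gives a negative answer.

Our last result concerns the Furstenberg boundary $\fb(\kf(\Gamma))$. The ``if'' part of its first item is \cite[Theorem~1.6]{BT} when $\Gamma$ is transitive and $\Gamma_c$ is CAP.

\begin{theorem}[cf.\ Theorem~\ref{th:FB}]\label{th:i5}
For every permutation group $\Gamma\acts M$:
\begin{enumerate}
\item $\fb(\kf(\Gamma))\cong\MHP_{\kf(\Gamma)}(W)$ iff every $\Gamma_c$ is amenable;
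\item $\fb(\kf(\Gamma))$ has a comeager orbit iff every $\fb(\Gamma_c)$ has one;
\item $\fb(\kf(\Gamma))$ is metrizable iff $\Gamma$ is oligomorphic and every $\fb(\Gamma_c)$ is metrizable.
\end{enumerate}
\end{theorem}

As in \cite{Du,BT}, our proofs go through the stabilizer of $\xi$. In place of a Ramsey theorem for trees with general decorations, we use one only for the color-preserving group $\pkf(1)$. We then observe that the uniform space $\pkf(\Delta)/\pkf(1)$ is dense in the product $\prod_x\Delta_{\tau(x)}$. This reduces questions about $\pkf(\Delta)$ to questions about an unrestricted wreath product, where the tree no longer appears. Theorem~\ref{th:i3} also uses the Erd\H{o}s--Rado theorem, and Theorem~\ref{th:i4} uses the Halpern--L\"auchli theorem.

Sections~\ref{s:prelim} and \ref{s:kal} contain preliminaries and the construction of $\pkf(\Delta)$. The Ramsey-theoretic input is in Section~\ref{s:ramsey}, and the flows we need are built in Section~\ref{s:flows}. The main theorems are proved in Section~\ref{s:main}, and the examples are in Section~\ref{s:ex}.

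\section{Preliminaries on flows of Polish groups}\label{s:prelim}

We refer to \cite[Section~2]{BT} for background. A \emph{flow} of a topological group $G$ is a continuous action on a compact Hausdorff space. For a closed $H\le G$, we give $G/H$ the quotient of the right uniformity. Its Samuel compactification $\Sam(G/H)$ maps equivariantly to every flow with an $H$-fixed point. The minimal subflows of $\Sam(G)$ are copies of $\umf(G)$, and every endomorphism of $\umf(G)$ is an automorphism. By taking a minimal subflow of the fiber product, one sees that any two factor maps from $\umf(G)$ to the same flow differ by an automorphism. We therefore speak of \emph{the} factor map.

A flow is \emph{strongly proximal} if the orbit closure of each probability measure contains a Dirac mass. The \emph{Furstenberg boundary} $\fb(G)$ is the universal minimal strongly proximal flow.

A factor map is \emph{irreducible}, or \emph{highly proximal}, if every non-empty open set contains a fiber. Such a set then contains the preimage of a non-empty open set. Irreducible extensions of minimal flows are minimal, and they preserve strong proximality. A minimal flow $Y$ has a universal irreducible extension $\MHP_G(Y)$ \cite{AG}. Thus $\umf(G)\cong\MHP_G(Y)$ iff $\umf(G)\to Y$ is irreducible.

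For the rest of this section, $G$ is Polish. A point of a minimal flow is \emph{generic} if its orbit is comeager. If $\Sam(G/H)$ is minimal, the coset $H$ is a generic point with stabilizer $H$.

\begin{fact}\label{f:generic}
Let $Y$ be a minimal $G$-flow and let $y\in Y$.
\begin{enumerate}
\item \textup{(Effros; see \cite[Fact~2.5]{BT})} The point $y$ is generic iff $V\cdot y$ is a neighborhood of $y$ in $G\cdot y$ for every neighborhood $V$ of $1_G$. Equivalently, whenever $g_i\cdot y\to y$, one can write $g_i=v_ih_i$ with $v_i\to1_G$ and $h_i\in G_y$.
\item \textup{\cite[Proposition~2.7]{BT}} If $y$ is generic, then $\MHP_G(Y)\cong\Sam(G/G_y)$.
\item \textup{\cite[Proposition~14.1]{AKL}} If $Y$ has a generic point, so does every factor of $Y$.
\end{enumerate}
\end{fact}

\begin{fact}\label{f:structure}
\leavevmode
\begin{enumerate}
\item \textup{\cite[Theorem~7.5]{Z21}} If $y$ is a generic point of $\umf(G)$ (respectively, of $\fb(G)$), then this flow is $\Sam(G/G_y)$, and $G_y$ is extremely amenable (respectively, amenable).
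\item Suppose that $\Sam(G/H)$ is minimal. If $H$ is extremely amenable, then $\Sam(G/H)\cong\umf(G)$. If $H$ is amenable and $\Sam(G/H)$ is strongly proximal, then $\Sam(G/H)\cong\fb(G)$.
\item \textup{\cite{BMT,Z18}} If $\umf(G)$ or $\fb(G)$ is metrizable, then that flow has a generic point.
\item $\Sam(G/H)$ is metrizable iff $H$ is \emph{co-precompact}, that is, $G/H$ is precompact.
\item \textup{\cite[Fact~2.8]{BT}} Amenability, extreme amenability, and CAP pass to open subgroups and to continuous homomorphic images.
\end{enumerate}
\end{fact}

Item (ii) follows from the universal property of $\Sam(G/H)$. In the amenable case, apply it to the space of probability measures on $\fb(G)$, whose only minimal subflow consists of the Dirac masses. We will also use that amenability and extreme amenability are preserved by products and extensions.

The next lemma lets us work in a single fiber.

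\begin{lemma}\label{l:fiber}
Let $W$ be a minimal $G$-flow with a generic point $\xi$, and let $P=G_\xi$. For a $G$-flow $Y$ with a factor map to $W$, let $Y_\xi$ be the fiber over $\xi$.
\begin{enumerate}
\item If $Y_\xi$ is a minimal $P$-flow and $G\cdot Y_\xi$ is dense, then $Y$ is minimal. If, in addition, $G\acts W$ and $P\acts Y_\xi$ are strongly proximal, so is $G\acts Y$.
\item $\umf(G)_\xi\cong\umf(P)$.
\item A factor map $\pi\colon Y\to Y'$ between minimal flows over $W$ is irreducible iff its restriction $Y_\xi\to Y'_\xi$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A subflow of $Y$ maps onto $W$, so it meets $Y_\xi$, and therefore contains $G\cdot Y_\xi$. Under the additional hypotheses, the orbit closure of any measure on $Y$ contains a measure supported on $Y_\xi$, which $P$ contracts to a Dirac mass.

(ii) Map $\Sam(G)$ to $W$ by sending $1_G$ to $\xi$. The closure of $P$ in $\Sam(G)$ is $\Sam(P)$, and it lies over $\xi$. Let $N$ be a minimal $P$-subflow of it and let $Y=\overline{G\cdot N}$. Suppose that $g_i\cdot y_i\to y\in Y_\xi$ with $y_i\in N$. Then $g_i\cdot\xi\to\xi$, so $g_i=v_ip_i$ with $v_i\to1_G$ and $p_i\in P$. Hence $p_i\cdot y_i\to y$ and $y\in N$. So $Y_\xi=N$, and by (i), $Y$ is a minimal subflow of $\Sam(G)$.

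(iii) Every non-empty open subset of $Y$ has a translate that meets $Y_\xi$, which gives ($\Leftarrow$). For ($\Rightarrow$), let $O\sub Y$ be open and let $y\in O\cap Y_\xi$. Choose an open $O_1\ni y$ and a symmetric neighborhood $V$ of $1_G$ with $V\cdot O_1\sub O$. After shrinking $O_1$, we may assume that its points lying over $G\cdot\xi$ all lie over $V\cdot\xi$. The set of $y'\in Y'$ with $\pi^{-1}(y')\sub O_1$ is open and non-empty, so it contains some $y'$ lying over $G\cdot\xi$. Then $y'$ lies over $v\cdot\xi$ for some $v\in V$, and $\pi^{-1}(v^{-1}\cdot y')\sub O\cap Y_\xi$.
\end{proof}

\section{Kaleidoscopic groups and their endpoint stabilizers}\label{s:kal}

\subsection{Kaleidoscopic groups}

Fix a permutation group $\Gamma\acts M$. Let $W$ be the Wa\.zewski dendrite of order $|M|$ and let $X$ be its set of branch points. For $x\in X$, let $\hat x$ be the set of components of $W\setminus\{x\}$, and for $w\ne x$, let $\Phi(x,w)\in\hat x$ be the one containing $w$. We write $(x,y)$ for the open arc between $x$ and $y$.

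A \emph{coloring} is a family of bijections $\kappa_x\colon\hat x\to M$, for $x\in X$. It is \emph{kaleidoscopic} if for all $x\ne y$ in $X$ and $a\ne b$ in $M$, some $z\in X\cap(x,y)$ has $\kappa_z(\Phi(z,x))=a$ and $\kappa_z(\Phi(z,y))=b$. Fix such a coloring and put
\[ G=\kf(\Gamma)=\{g\in\Homeo(W):\kappa_{gx}\circ g\circ\kappa_x^{-1}\in\Gamma\text{ for all }x\in X\}. \]

\begin{fact}[\cite{DMW}; see also {\cite[Section~4.1]{BT}}]\label{f:kal}
\leavevmode
\begin{enumerate}
\item A permutation of $X$ that preserves betweenness extends to a homeomorphism of $W$. The group $G$ is a closed subgroup of $\Sym(X)$.
\item $G$ acts minimally on $W$, and the endpoints form a comeager orbit.
\item For $x\in X$, the local action at $x$ is a continuous homomorphism from $G_x$ onto $\Gamma$.
\end{enumerate}
\end{fact}

Being minimal, the action $G\acts W$ is strongly proximal by \cite[Theorem~10.1]{DM}.

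\subsection{Rooted groups with several types}

Fix an endpoint $\xi$ and put $P=G_\xi$. Let $I\sub M$ contain exactly one point of each $\Gamma$-orbit. Choose $\sigma\colon M\to\Gamma$ with $\sigma(a)\cdot a\in I$ for all $a$ and $\sigma(c)=1$ for $c\in I$. Following \cite[Section~4.2]{BT}, recolor by
\[ \kappa^*_x=\sigma\big(\kappa_x(\Phi(x,\xi))\big)\circ\kappa_x . \]
From now on we use only $\kappa^*$. Set
\[ \alpha(g,x)=\kappa^*_{gx}\circ g\circ(\kappa_x^*)^{-1},\qquad d(x,w)=\kappa^*_x(\Phi(x,w)),\qquad\tau(x)=d(x,\xi)\in I. \]
We call $\tau(x)$ the \emph{type} of $x$. As $\sigma$ takes values in $\Gamma$, the group $G$ still consists of the homeomorphisms $g$ with $\alpha(g,x)\in\Gamma$ for all $x$. We have
\[ d(gx,gw)=\alpha(g,x)\cdot d(x,w). \]
So every $g\in P$ preserves types and satisfies $\alpha(g,x)\in\Gamma_{\tau(x)}$. Put $\ell(g)_x=\alpha(g,g^{-1}x)$. By the cocycle identity,
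\begin{equation}\label{eq:wreath}
g\mapsto(\ell(g),g|_X)
\end{equation}
is a continuous homomorphism $G\to\Gamma^X\rtimes\Sym(X)$.

\begin{defn}
Let $\Delta=(\Delta_c)_{c\in I}$ be a family of closed subgroups $\Delta_c\le\Gamma_c$. We define
\[ \pkf(\Delta)=\{g\in P:\alpha(g,x)\in\Delta_{\tau(x)}\text{ for all }x\in X\}. \]
\end{defn}

This is a closed subgroup of $P$, equal to $P$ when $\Delta_c=\Gamma_c$ for all $c$. We write $\pkf(1)$ when all $\Delta_c$ are trivial.

Write $x\prec y$ if $x\in(\xi,y)$, and put $\xi$ below all of $X$. Then $(X,\preceq)$ is a tree order with meets, denoted by $\wedge$. A \emph{subtree} is a finite, non-empty subset of $X$ closed under $\wedge$. The pointwise stabilizers $G_T$ of subtrees form a basis at $1_G$. For $a\ne\tau(x)$, the \emph{cone} $C(x,a)$ is the set of $y\in X\setminus\{x\}$ with $d(x,y)=a$. Cones are non-empty and upward closed, and points in different cones at $x$ have meet $x$.

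The colorings $\kappa$ and $\kappa^*$ agree at every point where the $\kappa$-color toward $\xi$ lies in $I$. Since $\kappa$ is kaleidoscopic, we obtain:
\begin{equation}\label{eq:rich}
\parbox{0.85\textwidth}{if $x\in X\cup\{\xi\}$, $x\prec y\in X$, $c\in I$, and $a\in M\setminus\{c\}$, then there is $z\in X$ with $x\prec z\prec y$, $\tau(z)=c$, and $d(z,y)=a$.}
\end{equation}
In particular, each cone contains points of every type.

The following lemma is proved by the usual back-and-forth argument (cf.\ \cite[Lemma~5.8]{DMW} and \cite[Section~5.3]{BT}).

\begin{lemma}\label{l:ext}
Let $T$ be a subtree. For each $t\in T$, let $x_t\in X$ have type $\tau(t)$ and let $\gamma_t\in\Delta_{\tau(t)}$. Suppose that
\begin{equation}\label{eq:rec}
x_t\in C\big(x_s,\gamma_s^{-1}\cdot d(s,t)\big)
\end{equation}
whenever $t$ is an immediate successor of $s$ in $T$. Then there is $g\in\pkf(\Delta)$ with $g^{-1}t=x_t$ and $\ell(g)_t=\gamma_t$ for all $t\in T$.
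\end{lemma}
\begin{proof}
Call a \emph{partial symmetry} a type-preserving order isomorphism $f\colon S\to S'$ between subtrees, together with elements $\delta_s\in\Delta_{\tau(s)}$, such that $d(f(s),f(s'))=\delta_s\cdot d(s,s')$ for all $s\prec s'$ in $S$. Inverses of partial symmetries are partial symmetries. As cones are upward closed, \eqref{eq:rec} holds for all $s\prec t$ in $T$. Hence incomparable $t,u\in T$ satisfy $x_t\wedge x_u=x_{t\wedge u}$, and $x_t\mapsto t$, with the elements $\gamma_t$, is a partial symmetry.

We show how to add a point $x\in X$ to the domain $S$ of a partial symmetry. Let $y$ be the largest of the points $x\wedge s$ with $s\in S$. Then $S\cup\{y\}$ and $S\cup\{y,x\}$ are subtrees.

If $y\notin S$, let $s_1$ be the least element of $S$ above $y$, and let $s_0$ be the immediate predecessor of $s_1$ in $S\cup\{\xi\}$. Put $f(\xi)=\xi$. By \eqref{eq:rich}, we can choose $f(y)$ of type $\tau(y)$, strictly between $f(s_0)$ and $f(s_1)$, with $d(f(y),f(s_1))=d(y,s_1)$. Set $\delta_y=1$.

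Next, if $x\ne y$, the cone at $y$ containing $x$ misses $S$, so the cone $C(f(y),\delta_y\cdot d(y,x))$ misses $S'$. Choose $f(x)$ of type $\tau(x)$ in the latter cone and set $\delta_x=1$.

Going back and forth, we obtain an automorphism $g$ of $(X,\preceq,\tau)$ and elements $\delta_x$ for all $x\in X$. Betweenness is determined by $\preceq$ and $\wedge$, so $g$ extends to a homeomorphism. It maps $\Phi(x,\xi)$ to $\Phi(gx,\xi)$ for every $x$, and $\xi$ is the only point common to these components. So $g$ fixes $\xi$, and $\alpha(g,x)=\delta_x$ for all $x$.
\end{proof}

We will use Lemma~\ref{l:ext} \emph{recursively}. Starting from the least element of $T$ and moving up, we first choose $x_t$, which is always possible, and then we choose $\gamma_t$. The choice of $\gamma_t$ is unconstrained and may depend on $x_t$.

\begin{lemma}\label{l:cosets}
Let $T$ be a subtree. For $t\in T$, let $V_t\le\Gamma_{\tau(t)}$ be the pointwise stabilizer of the finite set $\{d(t,u):t\prec u\in T\}$. If $g,g'\in P$ and $\ell(g')_t\in V_t\,\ell(g)_t\,\Delta_{\tau(t)}$ for all $t\in T$, then $g'\in P_T\,g\,\pkf(\Delta)$.
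\end{lemma}
\begin{proof}
Write $\ell(g')_t=v_t\ell(g)_t\delta_t$. For $s\prec t$ in $T$,
\[ d(g'^{-1}s,g'^{-1}t)=\ell(g')_s^{-1}\cdot d(s,t)=\delta_s^{-1}\ell(g)_s^{-1}\cdot d(s,t)=\delta_s^{-1}\cdot d(g^{-1}s,g^{-1}t). \]
Lemma~\ref{l:ext}, applied to the subtree $g^{-1}T$, gives $q\in\pkf(\Delta)$ with $q^{-1}g^{-1}t=g'^{-1}t$ for all $t\in T$. Thus $g'q^{-1}g^{-1}\in P_T$.
\end{proof}

\begin{lemma}\label{l:oligo}
\leavevmode
\begin{enumerate}
\item If $\Gamma$ is oligomorphic and each $\Delta_c$ is co-precompact in $\Gamma_c$, then $\pkf(\Delta)$ is co-precompact in $G$.
\item If $P$ is co-precompact in $G$, then $\Gamma$ is oligomorphic.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The set $I$ is finite, and each $\Delta_c$ is oligomorphic on $M$. A $k$-tuple from $X$ lies in a subtree with fewer than $2k$ points. By Lemma~\ref{l:ext}, the $\pkf(\Delta)$-orbit of an enumerated subtree $T$ is determined by its order, its types, and the $\Delta_{\tau(s)}$-orbits of the tuples $(d(s,t):s\prec t\in T)$ for $s\in T$. So $\pkf(\Delta)$ is oligomorphic on $X$, hence co-precompact in $G$.

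(ii) Fix $x\in X$ and a finite $A\sub M$. The open subgroup of those $g\in G_x$ for which $\alpha(g,x)$ fixes $A$ pointwise has finitely many orbits on $G/P$, the set of endpoints. The map $\eta\mapsto d(x,\eta)$ from endpoints to $M$ is onto, so the pointwise stabilizer of $A$ in $\Gamma$ has finitely many orbits on $M$. As $A$ is arbitrary, $\Gamma$ is oligomorphic.
\end{proof}

\section{Two Ramsey-theoretic results}\label{s:ramsey}

\subsection{Trees with types}

Let $\Omega$ be a finite set with at least two elements. An \emph{$\Omega$-tree} is a finite rooted tree in which the immediate successors of each vertex carry distinct labels from $\Omega$. For $s\prec t$, let $l(s,t)$ be the label of the immediate successor of $s$ on the way to $t$. An \emph{embedding} of $\Omega$-trees is a map $f$ such that $s\prec t$ implies $f(s)\prec f(t)$ and $l(f(s),f(t))=l(s,t)$.

The following goes back to Deuber \cite{De}; see also \cite{So}. As stated, it is \cite[Theorem~6.8]{BT} for a finite decorating structure in which every element is named by a predicate.

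\begin{fact}\label{f:trees}
For all $\Omega$-trees $A$ and $B$, there is an $\Omega$-tree $R$ with the following property. For every $2$-coloring of the embeddings $A\to R$, there is an embedding $e\colon B\to R$ such that all $e\circ j$, with $j\colon A\to B$ an embedding, have the same color.
\end{fact}

Types can be absorbed into the labels.

\begin{prop}\label{p:ramsey}
The group $\pkf(1)$ is extremely amenable.
\end{prop}
\begin{proof}
For a subtree $A$, call $f\colon A\to X$ \emph{admissible} if it preserves types and $f(t)\in C(f(s),d(s,t))$ for all $s\prec t$ in $A$. By Lemma~\ref{l:ext}, these maps are exactly the restrictions of elements of $\pkf(1)$. By the Kechris--Pestov--Todor\v{c}evi\'c correspondence \cite{KPT}, it suffices to prove the following. Given subtrees $A\sub B$ and a $2$-coloring $\chi$ of the admissible maps $A\to X$, there is an admissible $e'\colon B\to X$ such that $\chi(e'\circ j)$ is the same for all admissible $j\colon A\to B$.

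Make $A$ and $B$ into $\Omega$-trees by $l(s,t)=(\tau(s),d(s,t))$, where $\Omega$ is a large enough finite set of pairs $(c,a)$ with $c\in I$ and $a\in M\setminus\{c\}$. Let $R$ be given by Fact~\ref{f:trees}. We choose points $\theta(u,c)\in X$ of type $c$, for $u\in R$ and $c\in I$, by recursion on $u$. At the root, the choice is arbitrary. If $v$ is the immediate successor of $u$ with label $(c,a)$, we choose all the points $\theta(v,c')$ in $C(\theta(u,c),a)$. As cones are upward closed,
\[ \theta(v,c')\in C(\theta(u,c),a)\quad\text{whenever }u\prec v\text{ and }l(u,v)=(c,a). \]
So if $f$ is an embedding of $\Omega$-trees from $A$ or $B$ to $R$, the map $\tilde f(t)=\theta(f(t),\tau(t))$ is admissible.

Apply Fact~\ref{f:trees} to the coloring $f\mapsto\chi(\tilde f)$ to obtain $e\colon B\to R$. An admissible $j\colon A\to B$ is a type-preserving embedding of $\Omega$-trees, so $\tilde e\circ j=\widetilde{e\circ j}$. Hence $e'=\tilde e$ works.
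\end{proof}

\subsection{Coherent minimal flows}

For a finite sequence $\bar c=(c_1,\ldots,c_k)$ from $I$, let $L_{\bar c}=\Gamma_{c_1}\times\cdots\times\Gamma_{c_k}$. The next lemma is needed only for Theorem~\ref{th:formula}. Its proof is Morley's method for extracting indiscernibles \cite{Mo}, applied to minimal subflows in place of model-theoretic types.

\begin{lemma}\label{l:ER}
There are minimal subflows $N_{\bar c}\sub\Sam(L_{\bar c})$ such that, whenever $\bar c'$ is obtained by deleting entries of $\bar c$, the corresponding projection maps $N_{\bar c}$ onto $N_{\bar c'}$.
\end{lemma}
\begin{proof}
Let $\Lambda=\prod_{c\in I}\Gamma_c$, and let $\mathcal C$ be the set of all minimal subflows of the flows $\Sam(\Lambda^k)$, $k\ge1$. Take an uncountable regular cardinal $\mu>|\mathcal C|$ and put $\lambda=\beth_\mu$. Fix a minimal subflow $N\sub\Sam(\Lambda^\lambda)$. For a $k$-element set $F\sub\lambda$, identify $\Lambda^F$ with $\Lambda^k$ using the order of $F$, and let $\chi(F)\in\mathcal C$ be the image of $N$ in $\Sam(\Lambda^F)$.

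We choose $N_1,N_2,\ldots\in\mathcal C$ so that for every $k$ and every $\beta<\mu$, there is $A\sub\lambda$ of size at least $\beth_\beta$ with $\chi(F)=N_{|F|}$ for all $F\sub A$ with $1\le|F|\le k$. Suppose that $N_1,\ldots,N_k$ have been chosen. Let $\beta<\mu$ be such that $\nu=\beth_\beta\ge|\mathcal C|$, and take such a set $A$ of size $\beth_{\beta+k+1}$. By the Erd\H{o}s--Rado theorem $\beth_k(\nu)^+\to(\nu^+)^{k+1}_\nu$ \cite{ER}, $A$ has a subset of size $\nu^+$ on whose $(k+1)$-element subsets $\chi$ is constant. One value occurs for cofinally many $\beta<\mu$, and we take it as $N_{k+1}$.

By construction, deleting any one coordinate maps $N_{k+1}$ onto $N_k$. Let $N_{\bar c}$ be the image of $N_k$ under the projection $\Lambda^k\to L_{\bar c}$.
\end{proof}

\section{Flows built from the local action}\label{s:flows}

\subsection{Comparison with a wreath product}

Fix a family $\Delta$ and put
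\[ Q=\pkf(\Delta),\qquad H=\pkf(1),\qquad L=\prod_{x\in X}\Delta_{\tau(x)}. \]
Let $\Sigma$ be the group of type-preserving permutations of $X$. The map \eqref{eq:wreath} sends $Q$ into $L\rtimes\Sigma$.

The homogeneous space $(L\rtimes\Sigma)/\Sigma$ is $L$ with its right uniformity. Indeed, if $F\sub X$ is finite and $V\le L$ is a basic open subgroup that restricts only the coordinates in $F$, then the orbits of $V\rtimes\Sigma_F$ on $L$ are the right cosets of $V$. So $\Sam(L)$ is a flow of $L\rtimes\Sigma$, and hence of $Q$.

\begin{prop}\label{p:transfer}
The $Q$-flows $\Sam(Q/H)$ and $\Sam(L)$ are isomorphic. Consequently, $\Sam(L)$ maps equivariantly into every $Q$-flow, and each of its minimal $Q$-subflows is isomorphic to $\umf(Q)$.
\end{prop}
\begin{proof}
The preimage of $\Sigma$ in $Q$ is $H$, so $gH\mapsto\ell(g)$ is an equivariant, uniformly continuous injection $Q/H\to L$. Its image is dense by Lemma~\ref{l:ext}, used recursively. Its inverse is uniformly continuous by Lemma~\ref{l:cosets} for the trivial family: if $g,g'\in Q$ and $\ell(g')_t\in V_t\ell(g)_t$ for all $t\in T$, then $g'\in Q_TgH$. A uniform space and a dense subspace of it have the same Samuel compactification. The rest follows because every $Q$-flow has an $H$-fixed point, by Proposition~\ref{p:ramsey}.
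\end{proof}

Let $\LO(M)$ be the compact space of linear orders on $M$. A family $(<_x)_{x\in X}$ of such orders defines a \emph{lexicographic} linear order on $X$. Namely, $x<y$ if $x\prec y$, or if $x$ and $y$ are incomparable and $d(m,x)<_md(m,y)$, where $m=x\wedge y$. This gives a continuous map
\begin{equation}\label{eq:lex}
\LO(M)^X\to\LO(X),
\end{equation}
which is $P$-equivariant when $P$ acts on the left side through \eqref{eq:wreath}. The order on a subtree $T$ depends only on the orders $<_t$ with $t\in T$.

\begin{theorem}\label{th:amen}
The group $\pkf(\Delta)$ is amenable iff every $\Delta_c$ is amenable, and it is extremely amenable iff every $\Delta_c$ is extremely amenable.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:ext}, the open subgroup $Q_x$ maps onto $\Delta_{\tau(x)}$. So both forward implications follow from Fact~\ref{f:structure}(v). For the converses, by Proposition~\ref{p:transfer}, it suffices to find a $Q$-invariant measure, respectively a $Q$-fixed point, in $\Sam(L)$.

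If all $\Delta_c$ are amenable, so is $L\rtimes\Sigma$, because $\Sigma$ is a product of copies of the amenable group $\Sym(\N)$. This gives the measure.

If all $\Delta_c$ are extremely amenable, each of them fixes a point of $\LO(M)$. Through \eqref{eq:lex}, these give a $Q$-invariant order $<$ on $X$. It has no endpoints. If $x<y$, all branch points on the arc $(x\wedge y,y)$ lie between $x$ and $y$ in this order, so every type is dense. Hence $(X,<,\tau)$ is the Fra\"iss\'e limit of the finite linear orders with points labeled by $I$. This is a Ramsey class: take a long sequence of disjoint intervals, choose a point of each type in each interval, and apply Ramsey's theorem to the sets of intervals. So the stabilizer $\Sigma_<$ of $<$ in $\Sigma$ is extremely amenable \cite{KPT}. The group $L\rtimes\Sigma_<$ is then extremely amenable, and it contains the image of $Q$.
\end{proof}

\subsection{Bundles over the dendrite}

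Let a minimal $\Gamma_c$-flow $Z_c$ be given for each $c\in I$. The induced $\Gamma$-space $\bigsqcup_{c\in I}\Gamma\times_{\Gamma_c}Z_c$ is a disjoint union of compact open sets $Z_a$, for $a\in M$, with $\gamma\cdot Z_a=Z_{\gamma a}$. Let $\hat Z$ be its one-point compactification, or the space itself if $M$ is finite. This is a $\Gamma$-flow. So $G$ acts continuously on $\hat Z^X$ by
\[ (g\cdot z)_x=\ell(g)_x\cdot z_{g^{-1}x}. \]
Define
\[ E=\{(w,z)\in W\times\hat Z^X:z_x\in Z_{d(x,w)}\text{ for all }x\in X\setminus\{w\}\}. \]
This set is $G$-invariant, and it is closed because $d(x,\cdot)$ is locally constant on $W\setminus\{x\}$. Its fiber over $\xi$ is the $P$-flow
\[ Z=\prod_{x\in X}Z_{\tau(x)}. \]

\begin{prop}\label{p:E}
\leavevmode
\begin{enumerate}
\item The flows $P\acts Z$ and $G\acts E$ are minimal.
\item If every $Z_c$ is strongly proximal, so is $E$.
\item If $\zeta_c\in Z_c$ is generic with stabilizer $\Delta_c$ for each $c\in I$, then $E$ has a generic point and $\MHP_G(E)\cong\Sam(G/\pkf(\Delta))$.
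\item If $E$ has a generic point, so does every $Z_c$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $z\in Z$, let $T$ be a subtree, and let $U_t\sub Z_{\tau(t)}$ be non-empty open sets for $t\in T$. Use Lemma~\ref{l:ext} recursively, choosing $\gamma_t\in\Gamma_{\tau(t)}$ with $\gamma_t\cdot z_{x_t}\in U_t$. The resulting $g\in P$ satisfies $(g\cdot z)_t\in U_t$ for all $t\in T$. So $Z$ is minimal.

By Lemma~\ref{l:fiber}(i), it remains to see that the points of $E$ lying over endpoints are dense. Let $(w,z)\in E$ and let $F\sub X$ be finite. If $w\in X$, the coordinate $z_w$ is unconstrained, so after a small perturbation we may assume that $z_w\in Z_a$ for some $a$. Arbitrarily close to $w$, there are endpoints $\eta$ with $d(x,\eta)=d(x,w)$ for all $x\in F\setminus\{w\}$ and, if $w\in X$, with $d(w,\eta)=a$. The fiber over such an $\eta$ contains a point that agrees with $z$ on $F$.

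(ii) Let $\mu$ be a probability measure on $Z$ with marginals $\mu_x$, and let $\varepsilon>0$. In the recursion above, choose $\gamma_t$ so that $(\gamma_t\cdot\mu_{x_t})(U_t)>1-\varepsilon/|T|$. Then $g\cdot\mu$ gives mass more than $1-\varepsilon$ to the basic open set defined by the $U_t$. So $Z$ is strongly proximal, and Lemma~\ref{l:fiber}(i) applies.

(iii) The point $e=(\xi,(\zeta_{\tau(x)})_x)$ has stabilizer $\pkf(\Delta)$. Suppose that $g_i\cdot e\to e$. As $\xi$ is generic, $g_i=v_ip_i$ with $v_i\to1_G$ and $p_i\in P$. Then $p_i\cdot e\to e$, so $\ell(p_i)_x\cdot\zeta_{\tau(x)}\to\zeta_{\tau(x)}$ for every $x$. Fix a subtree $T$, and let $V_t$ be as in Lemma~\ref{l:cosets}. Since the $\zeta_c$ are generic, eventually $\ell(p_i)_t\in V_t\Delta_{\tau(t)}$ for all $t\in T$. By that lemma, eventually $p_i\in P_T\pkf(\Delta)$, and so $g_i\in G_T\pkf(\Delta)$. We conclude by Fact~\ref{f:generic}(i) and (ii).

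(iv) Suppose that $Z_c$ has no generic point. By Fact~\ref{f:generic}(i) in the form given by Effros (a non-meager orbit in a minimal flow is comeager), all of its orbits are meager. Fix $x\in X$. Let $O$ be the non-empty clopen set of $(w,z)\in E$ with $z_x\in Z_c$, and define $r\colon O\to Z_c$ by $r(w,z)=z_x$. Every non-empty open subset of $O$ meets the fiber over some endpoint. That fiber is a product with $x$-th factor $Z_c$, so the image of the open set under $r$ has non-empty interior. It follows that $r$-preimages of meager sets are meager.

For any $(w,z)\in E$, the set $r(O\cap G\cdot(w,z))$ is contained in $Z_c\cap\bigcup_{y\in X}\Gamma\cdot z_y$. This is a countable union of $\Gamma_c$-orbits, so it is meager. Thus every $G$-orbit is meager in $O$, and none is comeager in $E$.
\end{proof}

\section{Universal minimal flows and boundaries of kaleidoscopic groups}\label{s:main}

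In this section, $\Gamma\acts M$ is an arbitrary permutation group and $G=\kf(\Gamma)$. Every point stabilizer of $\Gamma$ is conjugate to some $\Gamma_c$ with $c\in I$, so we consider only those. Until Subsection~\ref{ss:FB}, the flows $Z$ and $E$ are built from $Z_c=\umf(\Gamma_c)$.

\subsection{Comeager orbits and metrizability}

\begin{theorem}\label{th:GPP}
The flow $\umf(G)$ has a comeager orbit iff every $\umf(\Gamma_c)$ has one. If $\umf(\Gamma_c)=\Sam(\Gamma_c/\Delta_c)$ for all $c\in I$, then
\[ \umf(G)\cong\Sam(G/\pkf(\Delta))\cong\MHP_G(E). \]
\end{theorem}
\begin{proof}
If $\umf(G)$ has a generic point, so does its factor $E$, and hence so does each $\umf(\Gamma_c)$, by Proposition~\ref{p:E}(iv).

Conversely, let $\zeta_c\in\umf(\Gamma_c)$ be generic with stabilizer $\Delta_c$. Each $\Delta_c$ is extremely amenable by Fact~\ref{f:structure}(i), so $\pkf(\Delta)$ is extremely amenable by Theorem~\ref{th:amen}. By Proposition~\ref{p:E}, the flow $\Sam(G/\pkf(\Delta))\cong\MHP_G(E)$ is minimal. So it is $\umf(G)$, by Fact~\ref{f:structure}(ii).
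\end{proof}

\begin{theorem}\label{th:CAP}
The group $G$ is CAP iff $\Gamma$ is CAP and oligomorphic.
\end{theorem}
\begin{proof}
($\Leftarrow$) Each $\Gamma_c$ is open in $\Gamma$, hence CAP. By Fact~\ref{f:structure}, $\umf(\Gamma_c)=\Sam(\Gamma_c/\Delta_c)$ with $\Delta_c$ co-precompact. By Theorem~\ref{th:GPP} and Lemma~\ref{l:oligo}(i), $\umf(G)$ is metrizable.

($\Rightarrow$) We follow \cite{BT}. The open subgroup $G_x$ maps onto $\Gamma$, so $\Gamma$ is CAP. The flow $\Sam(G/P)\cong\MHP_G(W)$ is minimal, hence metrizable, and Lemma~\ref{l:oligo}(ii) applies.
\end{proof}

\subsection{The range of the product formula}

For transitive $\Gamma$ with $\Gamma_c$ CAP, the flow $\umf(P)$ is equal to $Z$ \cite[Theorem~8.2]{BT}. We now determine when this remains true up to an irreducible extension.

\begin{theorem}\label{th:formula}
The following are equivalent:
\begin{enumerate}
\item $\umf(G)\cong\MHP_G(E)$;
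\item $\umf(P)\cong\MHP_P(Z)$;
\item for every finite sequence $\bar c$ from $I$, the map $\umf(L_{\bar c})\to\prod_j\umf(\Gamma_{c_j})$ is irreducible.
\end{enumerate}
\end{theorem}
\begin{proof}
The equivalence of (i) and (ii) follows from Lemma~\ref{l:fiber}(ii) and (iii), applied to $\umf(G)\to E$. To compare (ii) and (iii), we build an auxiliary flow.

Let $N_{\bar c}$ be as in Lemma~\ref{l:ER}, and realize $Z_c$ as $N_{(c)}\sub\Sam(\Gamma_c)$. Then (iii) says that the natural maps $\pi_{\bar c}\colon N_{\bar c}\to\prod_jZ_{c_j}$ are irreducible. Let $L=\prod_{x\in X}\Gamma_{\tau(x)}$, and for finite $F\sub X$, let $L_F=\prod_{x\in F}\Gamma_{\tau(x)}$. We have $\Sam(L)=\varprojlim_F\Sam(L_F)$. For $y\in\Sam(L)$, let $y_F$ be its image in $\Sam(L_F)$, and let $\pi(y)=(y_{\{x\}})_{x\in X}$.

A linear order $<$ on $F$ identifies $L_F$ with $L_{\bar c}$, where $\bar c$ lists the types of the points of $F$ in increasing order. Let $N_{F,<}\sub\Sam(L_F)$ correspond to $N_{\bar c}$. Fix $\Gamma_c$-maps $Z_c\to\LO(M)$, which exist by universality. Composing with \eqref{eq:lex} gives a continuous $P$-equivariant map $z\mapsto{<_z}$ from $Z$ to $\LO(X)$. Define
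\[ Y=\{y\in\Sam(L):\pi(y)\in Z\text{ and }y_F\in N_{F,<_{\pi(y)}}\text{ for all finite }F\sub X\}. \]

The set $Y$ is closed because the restriction of $<_z$ to $F$ is locally constant in $z$. It is $P$-invariant because $N_{F,<}$ is $L_F$-invariant and each $g\in P$ is an isomorphism from $(X,<_z,\tau)$ to $(X,<_{g\cdot z},\tau)$. For each $z\in Z$, the inverse limit $\varprojlim_FN_{F,<_z}$ is an $L$-subflow of $\Sam(L)$. The map $\pi$ sends it into, and hence onto, the minimal $L$-flow $Z$. In particular it contains a point over $z$, so $\pi(Y)=Z$. By Proposition~\ref{p:transfer}, the minimal $P$-subflows of $Y$ are copies of $\umf(P)$.

\smallskip
(iii) $\Rightarrow$ (ii). It suffices to show that $\pi\colon Y\to Z$ is irreducible, as $Y$ is then minimal. Consider a basic open set $O=\{y\in Y:y_T\in O_T\}$, where $T$ is a subtree, and let $y^0\in O$. Let $<$ be the restriction of $<_{\pi(y^0)}$ to $T$. The set $B\sub\prod_{t\in T}Z_{\tau(t)}$ of tuples that induce this order on $T$ is clopen. The points of $N_{T,<}\cap O_T$ lying over $B$ form a non-empty open subset of $N_{T,<}$. By (iii), it contains the fiber over some $b\in B$. Let $z\in Z$ extend $b$. If $y\in Y$ lies over $z$, then $y_T$ belongs to $N_{T,<}$ and lies over $b$. So $y\in O$.

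\smallskip
(ii) $\Rightarrow$ (iii). Let $Y_0\sub Y$ be a minimal subflow, so that $\pi\colon Y_0\to Z$ is irreducible. Fix $\bar c=(c_1,\ldots,c_k)$ and a non-empty open $O\sub N_{\bar c}$. By regularity, it is enough to find a fiber of $\pi_{\bar c}$ inside $\overline O$.

Pick $y^0\in Y_0$. Take $k$ pairwise $\preceq$-incomparable points of $X$, list them in increasing $<_{\pi(y^0)}$-order, and replace the $j$-th one by a point $u_j$ of type $c_j$ above it in the tree. Then $F=\{u_1,\ldots,u_k\}$ is an antichain, and $\pi(y^0)$ belongs to the clopen set
\[ B=\{z\in Z:u_1<_z\cdots<_zu_k\}. \]
Identify $L_F$ with $L_{\bar c}$. Then $y_F\in N_{\bar c}$ for all $y\in Y_0$ lying over $B$.

Given $\gamma\in L_F$ and a subtree $T\supseteq F$, we can apply Lemma~\ref{l:ext} recursively as follows.
\begin{itemize}
\item If no $u_j$ satisfies $u_j\preceq t$, take $x_t=t$ and $\gamma_t=1$.
\item If $t\in F$, take $x_t=t$ and let $\gamma_t$ be the $t$-th coordinate of $\gamma$.
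\item If $t$ is strictly above some $u_j$, take any allowed $x_t$, and any $\gamma_t$.
\end{itemize}
Condition \eqref{eq:rec} holds in the first two cases because the predecessors of such a $t$ all fall under the first case. The resulting $g\in P$ fixes $F$ pointwise, so it preserves $B$, and $(g\cdot y)_F=\gamma\cdot y_F$ for all $y$.

Choosing $\gamma$ with $\gamma\cdot y^0_F\in O$, we see that the open set
\[ \tilde O=\{y\in Y_0:\pi(y)\in B\text{ and }y_F\in O\} \]
is non-empty. By irreducibility, it contains $Y_0\cap\pi^{-1}(U)$ for some non-empty basic open set $U=\{z:z_t\in U_t\text{ for all }t\in T\}$, where $T\supseteq F$ is a subtree. Put $U_F=\prod_jU_{u_j}$ and fix $y\in Y_0$ over $U$.

Let $\gamma\in L_F$ satisfy $\pi_{\bar c}(\gamma\cdot y_F)\in U_F$. Build $g$ as above, choosing $\gamma_t$ in the third case so that $\gamma_t\cdot\pi(y)_{x_t}\in U_t$. Then $\pi(g\cdot y)\in U$, so $\gamma\cdot y_F=(g\cdot y)_F\in O$. As $L_F\cdot y_F$ is dense in $N_{\bar c}$, we conclude that $\pi_{\bar c}^{-1}(U_F)\sub\overline O$.
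\end{proof}

\subsection{The Furstenberg boundary}\label{ss:FB}

\begin{theorem}\label{th:FB}
\leavevmode
\begin{enumerate}
\item $\fb(G)$ has a comeager orbit iff every $\fb(\Gamma_c)$ has one. If $\fb(\Gamma_c)=\Sam(\Gamma_c/\Delta_c)$ for all $c\in I$, then $\fb(G)\cong\Sam(G/\pkf(\Delta))$.
\item $\fb(G)\cong\MHP_G(W)$ iff every $\Gamma_c$ is amenable.
\item $\fb(G)$ is metrizable iff $\Gamma$ is oligomorphic and every $\fb(\Gamma_c)$ is metrizable.
\end{enumerate}
\end{theorem}
\begin{proof}
Build $E$ from $Z_c=\fb(\Gamma_c)$. By Proposition~\ref{p:E}, it is minimal and strongly proximal, so it is a factor of $\fb(G)$.

(i) The forward implication follows from Fact~\ref{f:generic}(iii) and Proposition~\ref{p:E}(iv). Conversely, let $\zeta_c\in Z_c$ be generic with stabilizer $\Delta_c$. The groups $\Delta_c$ are amenable by Fact~\ref{f:structure}(i), hence so is $\pkf(\Delta)$. The flow $\Sam(G/\pkf(\Delta))\cong\MHP_G(E)$ is minimal and strongly proximal, so Fact~\ref{f:structure}(ii) applies.

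(ii) Recall that $\MHP_G(W)\cong\Sam(G/P)$. If every $\Gamma_c$ is amenable, apply (i) with $\Delta_c=\Gamma_c$. Conversely, if $\fb(G)\cong\Sam(G/P)$, then $P$ is amenable by Fact~\ref{f:structure}(i), and so is every $\Gamma_c$, by Theorem~\ref{th:amen}.

(iii) If $\fb(G)$ is metrizable, so are its factors $E$ and $\Sam(G/P)$. Hence every $Z_c$ is metrizable, and $\Gamma$ is oligomorphic by Lemma~\ref{l:oligo}(ii). Conversely, if $\fb(\Gamma_c)$ is metrizable, then by Fact~\ref{f:structure} it is $\Sam(\Gamma_c/\Delta_c)$ with $\Delta_c$ co-precompact. We conclude by (i) and Lemma~\ref{l:oligo}(i).
\end{proof}

\section{Three examples}\label{s:ex}

\subsection{Open subgroups}\label{ss:open}

Let $\Z$ act on itself by translations and let $G=\kf(\Z)$. The point stabilizers of $\Z$ are trivial, so $\umf(G)$ has a comeager orbit, as was already shown in \cite[Corollary~1.5]{BT}. However, the open subgroup $G_x$ maps onto $\Z$. So it acts minimally on the circle through an irrational rotation, with countable orbits. By Fact~\ref{f:generic}(iii), $\umf(G_x)$ has no comeager orbit.

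Thus \cite[Question~2.9]{BT}, which asks whether the property passes to open subgroups, has a negative answer. This observation uses only results from that paper. Combined with Theorem~\ref{th:GPP}, it shows that the kaleidoscopic group of $G\acts X$ has no comeager orbit in its UMF, although $G$ does.

\subsection{Failure of the product formula}

\begin{prop}
The map $\umf(\Z^2)\to\umf(\Z)\times\umf(\Z)$ is not irreducible. Hence the conditions of Theorem~\ref{th:formula} fail whenever some $\Gamma_c$ is isomorphic to $\Z$.
\end{prop}
\begin{proof}
Let $\T=\mathbb R/\Z$ and let $\theta\in\T$ be irrational. Consider the familiar distal action of $\Z^2$ on $\T^3$ given by
\[ (m,n)\cdot(a,b,u)=(a+m\theta,\ b+n\theta,\ u+mb+na+mn\theta). \]
Suppose that the map in the statement is irreducible. Then points in the same fiber are proximal, so any equivariant map $\umf(\Z^2)\to\T^3$ descends to a continuous equivariant map $\phi\colon\umf(\Z)^2\to\T^3$. Let $\psi$ be its third coordinate, and fix $p,q$ with $\phi(p,q)=(a,b,u)$.

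By compactness, the functions $\psi(m\cdot p,\cdot)$, for $m\in\Z$, form a precompact set in the uniform metric. But for $m\ne m'$,
\[ \psi(m\cdot p,n\cdot q)-\psi(m'\cdot p,n\cdot q)=(m-m')(b+n\theta), \]
and these values are dense in $\T$ as $n$ varies. So the functions are pairwise at distance $1/2$, a contradiction.
\end{proof}

A transitive example is the group of maps $t\mapsto2^kt+r$ of $\Z[1/2]$, where $k\in\Z$ and $r\in\Z[1/2]$.

\subsection{The case of a countable ultrametric space}

Give $2^\N$ its usual ultrametric, and let $K$ be its compact group of isometries. Let $D$ be the set of eventually zero sequences and let $\Gamma=\{k\in K:k\cdot D=D\}$. This is the isometry group of $D$, so it is closed in $\Sym(D)$, and we give it the topology inherited from $\Sym(D)$. The inclusion $\Gamma\to K$ is continuous with dense image.

We use the Halpern--L\"auchli theorem \cite{HLa} in the following form. It is obtained from \cite[Theorem~3.6]{To} by identifying a finite word $s$ with $s00\ldots\in D$. A \emph{cylinder of length $m$} is the set of extensions of a word of length $m$.

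\begin{fact}\label{f:HL}
For every $2$-coloring of $D^d$, there are cylinders $C'_1,\ldots,C'_d$ and a color with the following property. For all large $m$, there are finite sets $A_j\sub D\cap C'_j$ such that $A_j$ meets every subcylinder of $C'_j$ of length $m$, and all of $A_1\times\cdots\times A_d$ has that color.
\end{fact}

The next proof is a dynamical counterpart of the way Halpern and L\'evy \cite{HLe} used this theorem to establish the Boolean prime ideal theorem in Cohen's model.

\begin{theorem}\label{th:HL}
Let $J$ be a non-empty countable set. The factor map $\umf(\Gamma^J)\to K^J$ is irreducible. In particular, $\umf(\Gamma^J)$ has countable $\pi$-weight. All of its orbits are meager.
\end{theorem}
\begin{proof}
Put $\Lambda=\Gamma^J$, $\bar K=K^J$, and $\bar D=J\times D$. Both groups act on $J\times2^\N$, where by a cylinder we mean a cylinder in one of the copies of $2^\N$. If $C$ is a cylinder and $a,b\in C\cap\bar D$, then adding $a+b$ modulo $2$ on $C$, and fixing everything else, defines an element of $\Lambda$. Hence:
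\begin{equation}\label{eq:move}
\text{some element of $\Lambda$ supported on $C$ sends $a$ to $b$.}
\end{equation}

As $\Lambda$ is dense in $\bar K$, the left translation action on $\bar K$ is minimal. Fix $a\in\bar D$. The set of $k\in\bar K$ with $k\cdot a\in\bar D$ is meager and contains $\Lambda$. So all orbits in $\bar K$ are meager, and hence so are those in $Y=\umf(\Lambda)$.

Let $\pi\colon Y\to\bar K$ be the factor map. The space $Y$ has a basis of clopen sets, each invariant under the stabilizer of a finite tuple from $\bar D$ (see \cite[Fact~2.4]{BT}). Let $O$ be a non-empty set of this kind. Finitely many translates of $\pi(O)$ cover $\bar K$, so $\pi(O)$ contains a non-empty open set $U$. After translating, we may assume that $1\in U$. We will find a non-empty open $U'\sub U$ such that $\pi^{-1}(U')$ is contained in $O$ or in its complement. The second option is impossible because $U'\sub\pi(O)$, so this proves irreducibility.

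Let $O$ be invariant under the stabilizer of a tuple $\bar a=(a_1,\ldots,a_d)$ of distinct points of $\bar D$. Choose disjoint cylinders $C_j\ni a_j$, so small that every element of $\bar K$ supported on $\bigcup_jC_j$ lies in $U$. Fix $y\in\pi^{-1}(1)$. For $\bar b\in\prod_j(C_j\cap\bar D)$, there is $g\in\Lambda$ with $g\cdot\bar b=\bar a$, by \eqref{eq:move}. Color $\bar b$ according to whether $g\cdot y\in O$; this does not depend on the choice of $g$.

Fact~\ref{f:HL} gives cylinders $C'_j\sub C_j$ and a color. Let $O'$ be $O$ or its complement, according to this color. The open set
\[ U'=\{k\in U:k^{-1}\cdot a_j\in C'_j\text{ for all }j\} \]
is non-empty, by \eqref{eq:move} and the choice of the $C_j$.

Write $\bar D\cap\bigcup_jC'_j$ as an increasing union of finite sets $B_i$. Take $m_i\to\infty$ such that the points of $B_i$ lie in distinct cylinders of length $m_i$, and let $A_1^i,\ldots,A_d^i$ be given by Fact~\ref{f:HL} for $m_i$. By \eqref{eq:move}, there is $h_i\in\Lambda$ that preserves every cylinder of length $m_i$ and sends $B_i\cap C'_j$ into $A^i_j$ for each $j$. Then $h_i\to1$ in $\bar K$. Let $y'$ be a cluster point of the sequence $(h_i^{-1}\cdot y)$, so that $\pi(y')=1$.

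Let $g\in\Lambda\cap U'$. For large $i$, the tuple $h_ig^{-1}\cdot\bar a$ belongs to $\prod_jA^i_j$, which means that $gh_i^{-1}\cdot y\in O'$. Hence $g\cdot y'\in O'$. The orbit of $y'$ is dense and $\pi(g\cdot y')=g$, so the points $g\cdot y'$ with $g\in\Lambda\cap U'$ are dense in $\pi^{-1}(U')$. As $O'$ is closed, $\pi^{-1}(U')\sub O'$.

Finally, by irreducibility, the preimages of the members of a countable basis of $\bar K$ form a $\pi$-base of $Y$.
\end{proof}

\begin{cor}\label{c:HL}
For $\Gamma\acts D$ as above, $\umf(\kf(\Gamma))\cong\MHP_{\kf(\Gamma)}(E)$, and this flow has no comeager orbit.
\end{cor}
\begin{proof}
The action is transitive by \eqref{eq:move}. The stabilizer of the zero sequence $c$ acts independently on the cylinders given by the words $0^n1$, so $\Gamma_c\cong\Gamma^\N$. By Theorem~\ref{th:HL}, $\umf(\Gamma_c)$ has no comeager orbit, and for every $k$, the composition
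\[ \umf(\Gamma_c\times\cdots\times\Gamma_c)\to\umf(\Gamma_c)^k\to(K^\N)^k \]
is irreducible. So the first map is irreducible. Now apply Theorems~\ref{th:GPP} and \ref{th:formula}.
\end{proof}

In all the cases above where the product formula holds, the flows $\umf(\Gamma_c)$ have countable $\pi$-weight. We do not know whether this is the exact dividing line.

\begin{question}
Are the conditions of Theorem~\ref{th:formula} equivalent to the requirement that every $\umf(\Gamma_c)$ have countable $\pi$-weight?
\end{question}

\end{document}
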